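# Nearly root-n Gaussian inference for heavy-tailed GARCH with an unknown error law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill (2015) obtained a normal limit for tail-trimmed quasi-maximum likelihood (QML) in GARCH models whose errors have unit variance and infinite fourth moment. He assumes that the trimming is tuned to the error law so that its bias cancels. We remove this assumption. For Student, Pareto, Burr and many other error laws, a single estimator that uses no knowledge of the law is asymptotically normal at rate $n^{1/2-o(1)}$ for the whole parameter. The best previous rate without such knowledge was $n^{1-2/\kappa}$, where $\kappa\in(2,4)$ is the tail index. We also find the optimal rate exponent for tail expansions of every order, attain it adaptively, and prove that some tail regularity is necessary.

## 1. Known results and what is new

Let $y_t=\sigma_t\epsilon_t$, for example with $\sigma_t^2=\omega+\alpha y_{t-1}^2+\beta\sigma_{t-1}^2$. The errors are i.i.d. with $E\epsilon_t^2=1$. The difficult case is
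$$P(|\epsilon_t|>z)\sim dz^{-\kappa},\qquad 2<\kappa<4. \tag{1}$$

**Hill's theorem.** Hill [10, Theorems 2.2 and 2.5] discards the $k_1$ smallest and $k_2$ largest squared residuals, where $k_i\to\infty$ and $k_i/n\to0$. He obtains a normal limit at rate $\sqrt n\,(k_2/n)^{2/\kappa-1/2}$ in every coordinate under his Assumption 2:
$$\sqrt n\,E[(\epsilon_t^2-1)I_n]=o\big(\{E[(\epsilon_t^2-1)^2I_n]\}^{1/2}\big). \tag{2}$$
Here $I_n$ indicates that $\epsilon_t^2$ lies between its lower $k_1/n$ and upper $k_2/n$ quantiles. Arranging (2) requires knowledge of the error law, and Hill leaves automatic tuning open.

His second estimator avoids (2) by recentring. For the model above, however, the zeros of the recentred equations form whole rays $(c\omega,c\alpha,\beta)$, so they do not determine $\omega$ or $\alpha$.

**Results that do not use the error law.** Gaussian QML has rate $n^{1-2/\kappa}$ and a stable limit [9, 12]. Non-Gaussian QML attains $\sqrt n$ after replacing $E\epsilon_t^2=1$ by another normalisation, which changes the parameter [1]. Fan, Qi and Xiu [5] keep $E\epsilon_t^2=1$ and obtain $\sqrt n$ for $(\alpha/\omega,\beta)$, but $\omega$ and $\alpha$ inherit the QML rate. Prono's recent variance-targeted estimator [14] also has a slow, stable limit. To my knowledge, $n^{1-2/\kappa}$ is the best available rate for the whole parameter.

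**The i.i.d. analogue.** For a mean with infinite variance, Peng [13] obtains a normal limit by fitting one term of the tail. Brahimi et al. [3] fit two terms. For squared Student $t_3$ variables, their conditions allow the rates $o(n^{3/7})$ and $o(n^{5/11})$ respectively, while the QML rate is $n^{1/3}$. Higher-order corrections exist for moments of ratios with an observed denominator [15], a structure that is absent here.

**New results.** Put
$$\rho(\xi)=\frac{\kappa-2+\xi}{\kappa+2\xi},\qquad\text{so that}\quad \rho(0)=1-\frac2\kappa,\quad\rho(\infty)=\frac12 .$$

1. Theorem 1 gives a studentised normal limit for the whole parameter without (2). For analytic tails, including Student $t_3$, the rate is $\sqrt n/(\log n)^C$. For a tail expansion with relative remainder $O(z^{-\xi})$, the rate is $n^{\rho(\xi)}$ up to an arbitrarily slowly growing factor. The terms of the expansion, and their number, are unknown.
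2. Theorem 2 gives a fully automatic estimator that attains all these exponents at once.
3. Theorem 4 shows that the exponents are optimal and that a power of $\log n$ must be lost for analytic tails. It also shows that no estimator attains Hill's rate for all laws satisfying (1).

Proposition 3 adds that if fractiles satisfying (2) are supplied, one can keep Hill's rate in one direction and have $\sqrt n$ in all the others.

The separation of scale from shape, and the root-$n$ estimation of shape, are known [1, 4, 5]. The new ingredient is the scale estimator. It is related to Shanks extrapolation [17] and its regularised versions [16].

## 2. Setting and theorems

### 2.1 Model

We observe $y_0,\dots,y_n$ from
$$y_t=\sqrt{\tau_0v_t(\phi_0)}\;\epsilon_t .$$
The $\epsilon_t$ are i.i.d., $E\epsilon_t^2=1$, and $\epsilon_t^2$ is not constant. The scale $\tau_0$ is positive, and $\phi_0$ is interior to a compact set $\Phi\subset\mathbb R^p$.

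For classical GARCH, $\tau=\omega$, $\phi=(\alpha/\omega,\beta)$ and $v_t=1+\phi_1y_{t-1}^2+\phi_2v_{t-1}$. Hill's other examples take this form after dividing their recursions by $\omega$. The case $p=0$ is estimation of the mean of a nonnegative i.i.d. sample.

Let $\mathcal F_t=\sigma(\epsilon_s:s\le t)$. The positive random function $v_t(\cdot)$ is a fixed measurable function of $(\epsilon_{t-1},\epsilon_{t-2},\dots)$. Let $\tilde v_t(\cdot)$ be its approximation computed from $y_0,\dots,y_{t-1}$. Write
$$\ell_t=\log v_t,\quad\tilde\ell_t=\log\tilde v_t,\quad d_t=\nabla\ell_t(\phi_0),\quad\mu=Ed_t,\quad\Sigma=\operatorname{Var}d_t .$$
We assume throughout that, for some closed ball $\mathcal N$ around $\phi_0$:

- **(V1)** $\ell_t$ and $\tilde\ell_t$ are $C^2$, and $E\sup_\Phi|\ell_t|<\infty$.
- **(V2)** $\ell_t(\phi)-\ell_t(\phi_0)$ is a.s. constant only for $\phi=\phi_0$, and $\Sigma$ is nonsingular.
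- **(V3)** $E\sup_{\mathcal N}\{(1+v_t(\phi_0)/v_t)(1+|\nabla\ell_t|^2+|\nabla^2\ell_t|)\}<\infty$.
- **(V4)** $\sup_\Phi|\tilde\ell_t-\ell_t|+\sup_{\mathcal N}|\nabla\tilde\ell_t-\nabla\ell_t|\le Ke^{-ct}$ for some $c>0$ and some a.s. finite $K$.

These are the usual QML regularity conditions. Condition (V3) follows from Hill's Assumption 1(c) by Hölder's inequality, and (V4) plays the role of his Assumption 3. For strictly stationary classical GARCH with positive coefficients and $\Phi\subset(0,\infty)\times[0,1)$, they are established in the proofs of [6, Theorems 2.1 and 2.2]. Those volatility bounds do not use a fourth moment. We assume no mixing condition.

### 2.2 Tail conditions

The following two cases together contain all of Hill's error laws.

- **(L)** $P(|\epsilon_t|>z)=O(z^{-4})$. This includes $E\epsilon_t^4<\infty$.
- **(H)** $P(|\epsilon_t|>z)\asymp z^{-\kappa}$ for some $\kappa\in(2,4)$.

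Within (H) we distinguish degrees of regularity.

- **(E$_\xi$)** For some $J\ge0$, reals $c_j$, exponents $\kappa_j>2$ and integers $l_j\ge0$,
$$P(|\epsilon_t|>z)=\sum_{j=1}^Jc_jz^{-\kappa_j}(\log z)^{l_j}+O(z^{-\kappa-\xi}).$$
For $\xi=\infty$ the remainder vanishes for large $z$. Condition (E$_0$) follows from (H).
- **(A)** For large $z$, $P(|\epsilon_t|>z)=\sum_{j=1}^Jz^{-\kappa_j}H_j(z^{-\xi_j})$, where $\kappa_j>2$, $\xi_j>0$ and each $H_j$ is real analytic at $0$.

Condition (A) covers Student and Burr tails, the Pareto law in Hill's simulations, and finite mixtures of these.

### 2.3 The estimator

Let $n_1=\lfloor n/2\rfloor$. The tuning parameters are $a\ge0$ and $T>0$. All minimisers are chosen measurably.

**Step 1: shape.** Let $\hat\phi$ minimise the profiled Laplace criterion
$$\log\Big(\frac1n\sum_{t=1}^n\frac{|y_t|}{\sqrt{\tilde v_t(\phi)}}\Big)+\frac1{2n}\sum_{t=1}^n\tilde\ell_t(\phi),$$
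and put $\hat X_t=y_t^2/\tilde v_t(\hat\phi)$. For $t\le n_1$, let $\check X_t$ be the same residuals computed from $y_0,\dots,y_{n_1}$ alone.

**Step 2: weights.** Define
$$\check M(u)=\frac1{n_1}\sum_{t=1}^{n_1}\min(\check X_t,e^u),\qquad G=[0,T]\cap n^{-1/2}\mathbb Z .$$
Write $\operatorname{osc}=\max-\min$. Let $\hat w=(\hat w_s)_{s\in G}$ solve the linear program
$$\text{minimise }\ \operatorname*{osc}_{u\in G}\sum_{s\in G}w_s\check M(a+u+s)\quad\text{subject to}\quad\sum_sw_s=1,\quad\sum_s|w_s|\le3. \tag{3}$$
This selects the combination of Winsorised means that varies least when all thresholds are moved together.

**Step 3: scale.** Apply these weights to the second half of the sample, at higher thresholds:
$$\hat g(x)=\sum_{s\in G}\hat w_s\min(x,e^{a+3T+s}),\qquad\hat\tau_a=\frac1{n-n_1}\sum_{t>n_1}\hat g(\hat X_t).$$
If $n^{-1}\sum_t\hat X_t^2>(\log n)^2$, set $\hat\tau=\hat\tau_a$. Otherwise set $\hat\tau=n^{-1}\sum_t\hat X_t$. In either case, let $\hat s$ be the sample standard deviation of the averaged terms divided by the square root of their number.

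Let $\hat\mu$ and $\hat\Sigma$ be the sample mean and covariance of $\nabla\tilde\ell_t(\hat\phi)$. Put
$$\hat\varsigma^2=4\Big\{\frac{n^{-1}\sum\hat X_t}{(n^{-1}\sum\hat X_t^{1/2})^2}-1\Big\},\qquad 
Z_n=\Big(\frac{\hat\tau-\tau_0+\hat\tau\hat\mu'(\hat\phi-\phi_0)}{\hat s},\ \frac{\sqrt n\,\hat\Sigma^{1/2}(\hat\phi-\phi_0)}{\hat\varsigma}\Big).$$
Finally, let $\check\kappa=2\log n/\log\max_{t\le n_1}\check X_t$, replaced by $3$ if it is undefined or outside $(2,4)$.

### 2.4 Results

**Theorem 1 (normal limit).** Let $T=T_n\to\infty$ with $T=o(\log n)$. In each case below,
$$Z_n\Rightarrow N(0,I_{p+1}),\qquad\hat\phi-\phi_0=O_P(n^{-1/2}),\qquad|\hat\tau-\tau_0|+\hat s=O_P(r_n).$$

**(a)** Assume (L), with $a$ arbitrary. Then $r_n=n^{-1/2}$ if $E\epsilon_t^4<\infty$, and $r_n=(\log n/n)^{1/2}$ otherwise.

**(b)** Assume (H) and (A). Take $a=T\ge C_0\log\log n$, where $C_0$ depends only on the exponents in (A). Then $r_n=n^{-1/2}e^{3T}$.

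**(c)** Assume (H) and (E$_\infty$). Take $a=T$. Then $r_n=n^{-1/2}e^{3T}$.

**(d)** Assume (H) and (E$_\xi$) with $0<\xi<\infty$. Take $a=2\log n/(\check\kappa+2\xi)+T/4$. Then $r_n=n^{-\rho(\xi)}e^{3T}$.

**(e)** Assume only (1). There is a sequence $K_n\to\infty$, depending on the law, such that for every $k_n\to\infty$ with $k_n\le K_n$ one may take $T=\sqrt{\log k_n}$ and $a=(2/\check\kappa)\log(n/k_n)+T/4$. Then $r_n=o(n^{-\rho(0)})$.

In (b), taking $T$ to be a large multiple of $\log\log n$ gives rate $\sqrt n/(\log n)^C$. The single choice $a=T=(\log\log n)^2$ covers (a), (b) and (c) at rate $n^{1/2-o(1)}$, with no knowledge of the error law.

Comparing $|Z_n|^2$ with a $\chi^2_{p+1}$ quantile gives asymptotically exact confidence regions. For classical GARCH the estimates are $(\hat\omega,\hat\alpha,\hat\beta)=(\hat\tau,\hat\tau\hat\phi_1,\hat\phi_2)$.

**Theorem 2 (automatic tuning).** Let $T=(\log\log n)^2$, $\mathcal A=\{0,1,\dots,\lceil\log n\rceil\}$ and $\delta_a=n^{-1/2}e^{(1-\check\kappa/4)a+3T}$. Following Lepski [11], define
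$$\hat a=\min\{a\in\mathcal A:\ |\hat\tau_a-\hat\tau_{a'}|\le2\delta_{a'}\text{ for all }a'\in\mathcal A,\ a'\ge a\}.$$
Under (H), $\hat\tau_{\hat a}-\tau_0=O_P(n^{-\rho(\xi)}e^{3T})$ for every $\xi\in[0,\infty]$ for which (E$_\xi$) holds. Under (H) and (A), the error is $O_P(n^{-1/2}e^{3T})$.

**Proposition 3 (Hill's fractiles).** Suppose the error law is continuous and (1) and (2) hold. Let $\hat\tau^{H}$ be the mean of the $\hat X_t$ after deleting the $k_1$ smallest and the $k_2$ largest. There are constants $s_n\asymp n^{-1/2}(n/k_2)^{2/\kappa-1/2}$ such that
$$\big((\hat\tau^{H}-\tau_0)/s_n,\ \sqrt n\,\hat\Sigma^{1/2}(\hat\phi-\phi_0)/\hat\varsigma\big)\Rightarrow N(0,I_{p+1}).$$

For the lower bounds, fix $\kappa\in(2,4)$ and the probability density $p_0(z)\propto\max(1,z)^{-\kappa-1}$ on $[0,\infty)$. Fix $\phi_1,\phi_2>0$ with
$$\bar\rho:=\tfrac32\phi_1\int z^2p_0+\phi_2<1 .$$
Consider two kinds of Banach spaces of continuous functions $h$ on $[0,\infty)$ satisfying $\int hp_0=0$.

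- For $0\le\xi<\infty$, $\mathcal H_\xi$ consists of those $h$ with $z^\xi h(z)\to0$ at infinity. The norm is $\sup_z\max(1,z)^\xi|h(z)|$.
- $\mathcal H_A$ consists of those $h(z)=H(1/\max(1,z))$ where $H$ is bounded and analytic on the complex disc $|\zeta|<2$ and real on the real axis. The norm is $\sup|H|$.

Let $\mathcal B$ be the open ball of radius $1/2$ in one of these spaces. For $h\in\mathcal B$, let $e_t$ be i.i.d. and symmetric, with $|e_t|$ of density $(1+h)p_0$. Let $P_h$ be the stationary law of
$$y_t=\sqrt{v_t}\,e_t,\qquad v_t=1+\phi_1y_{t-1}^2+\phi_2v_{t-1}.$$
This is a classical GARCH process with $\omega=\tau(h):=\int z^2(1+h)p_0$, $\alpha=\phi_1\tau(h)$ and $\beta=\phi_2$. Its errors have a bounded positive density and satisfy (1). They also satisfy (E$_\xi$) or (A), according to the space.

**Theorem 4 (lower bounds).** Let $r_n=n^{-\rho(\xi)}$ for $\mathcal H_\xi$, and $r_n=n^{-1/2}(\log n)^{4-\kappa}$ for $\mathcal H_A$. For any estimators $\hat\omega_n$, even ones using $\kappa,\phi_1,\phi_2$, the set
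$$\{h\in\mathcal B:\ \hat\omega_n-\tau(h)=o_{P_h}(r_n)\}$$
is meagre. In particular, by Baire's theorem its complement is dense in $\mathcal B$.

Thus the obstruction occurs at fixed laws, and not only in the minimax sense. Taking $\xi=0$ and using Proposition 3 shows that any given fractile sequences satisfy (2) for only a meagre set of these laws.

## 3. Removing the bias

The variables $X_t=y_t^2/v_t(\phi_0)=\tau_0\epsilon_t^2$ are i.i.d. with mean $\tau_0$. Put
$$S(x)=P(X_t>x),\qquad M(u)=E\min(X_t,e^u),\qquad B(u)=\tau_0-M(u)=\int_u^\infty e^rS(e^r)\,dr .$$
By Markov's inequality, $B$ is $\tau_0$-Lipschitz. Below, $c$ and $C$ are positive constants that do not depend on $n$, $a$ or $T$.

Call a linear space $\mathcal E$ of continuous real functions on $[0,\infty)$ **$T$-damped** if it is invariant under the shifts $f\mapsto f(s+\cdot)$ for $s\ge0$, and
$$\sup_{u\ge T}|f(u)|\le\tfrac12\max_{[0,T]}|f|\qquad(f\in\mathcal E).$$
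Such a space is also $T'$-damped for every $T'\ge T$. Define
$$\Delta(a,T)=\inf\Big\{\sup_{u\ge0}|B(a+u)-f(u)|:\ f\text{ belongs to some }T\text{-damped space}\Big\}.$$
This is nonincreasing in both arguments. The next lemma shows that (3) finds good weights without knowing the approximating space.

**Lemma 5.** If $|\check M-M|\le\eta$ on $[a,a+2T]$, then
$$\Big|\sum_s\hat w_sB(a+3T+s)\Big|\le15\{\Delta(a,T)+\eta+\tau_0n^{-1/2}\}.$$

*Proof.* Write $(w\star f)(u)=\int f(u+s)\,w(ds)$, $B_a=B(a+\cdot)$ and $\iota=\tau_0n^{-1/2}$. Take a $T$-damped space $\mathcal E$ and $f\in\mathcal E$ with $\sup|B_a-f|\le\delta$.

*A feasible point with small objective.* On the restrictions of $\mathcal E$ to $[0,T]$, evaluation at $T$ has norm at most $1/2$. By the Hahn–Banach and Riesz theorems, it is represented by a signed measure $\nu$ on $[0,T]$ of total variation at most $1/2$. With $\mathrm{Dirac}_T$ denoting the unit mass at $T$, set
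$$w^\circ=\frac{\mathrm{Dirac}_T-\nu}{1-\nu([0,T])}.$$
This measure has mass $1$ and total variation at most $3$. Shift invariance gives $w^\circ\star f\equiv0$, so $|w^\circ\star B_a|\le3\delta$.

Round the support of $w^\circ$ down to $G$. This gives a feasible $w^*$ with $|w^*\star B_a|\le3\delta+3\iota$. For every feasible $w$, the objective in (3) differs from $\operatorname{osc}_G(w\star B_a)$ by at most $6\eta$. Therefore
$$\operatorname{osc}_G(\hat w\star B_a)\le6\delta+6\iota+12\eta .$$

*Small oscillation forces small bias.* Let $F=\hat w\star f$, which belongs to $\mathcal E$. Passing from $G$ to $[0,T]$ adds at most $6\iota$ to the last bound, and replacing $B_a$ by $f$ adds at most $6\delta$. Hence
$$\operatorname{osc}_{[0,T]}F\le12(\delta+\iota+\eta).$$
Put $m=\max_{[0,T]}|F|$. Then $m\le|F(T)|+\operatorname{osc}_{[0,T]}F\le m/2+\operatorname{osc}_{[0,T]}F$. Consequently
$$|F(3T)|\le m/2\le12(\delta+\iota+\eta).$$
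Returning from $f$ to $B_a$ adds at most $3\delta$. Taking the infimum over $f$ finishes the proof. ∎

The next lemma is a finite-range inequality for exponential sums, of the kind studied in [2]. We give a direct proof.

**Lemma 6.** Let $\gamma_1,\dots,\gamma_m>0$, with repetitions allowed. Put $\Lambda=\sum1/\gamma_i$, $\Gamma=\sum\gamma_i$ and $\gamma_*=\min\gamma_i$. With $D=d/du$, the solution space $\mathcal E$ of $\prod_i(D+\gamma_i)f=0$ is $T$-damped for
$$T=4\Lambda+\gamma_*^{-1}\log(96\Lambda\Gamma).$$

*Proof.* Shift invariance is clear. Let $\|\cdot\|$ be the $L^2$ norm and put $b=\gamma_*/2$.

The Laplace transform of $f\in\mathcal E$ is $R(z)=Q(z)/\prod(z+\gamma_i)$, where $Q$ is a polynomial of degree less than $m$. For $\operatorname{Re}z<\gamma_*$, the function $R^\sharp(z)=Q(z)/\prod(z-\gamma_i)$ is the two-sided Laplace transform of a function $f^\sharp$ supported on $(-\infty,0]$.

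On the imaginary axis $|R|=|R^\sharp|$, so $\|f^\sharp\|=\|f\|$. On the line $\operatorname{Re}z=-b$,
$$|R|\le|R^\sharp|\prod_i\frac{\gamma_i+b}{\gamma_i-b}\le e^{4b\Lambda}|R^\sharp| .$$
Plancherel's theorem gives $\|e^{bu}f\|\le e^{4b\Lambda}\|e^{bu}f^\sharp\|\le e^{4b\Lambda}\|f\|$. Thus
$$\int_u^\infty f^2\le e^{\gamma_*(4\Lambda-u)}\|f\|^2. \tag{4}$$
Apply (4) at $T_0=4\Lambda+2/\gamma_*\le6\Lambda$. This gives
$$\|f\|^2\le2\int_0^{T_0}f^2\le12\Lambda\max_{[0,T_0]}f^2 .$$

If $f_1,\dots,f_m$ is an orthonormal basis of $\mathcal E$ in $L^2(0,\infty)$, then
$$\sum_kf_k(0)^2=-2\sum_k\langle Df_k,f_k\rangle=-2\operatorname{tr}(D|_{\mathcal E})=2\Gamma .$$
By Cauchy–Schwarz, $f(0)^2\le2\Gamma\|f\|^2$ on $\mathcal E$. Apply this to $f(u+\cdot)$ and use (4):
$$f(u)^2\le24\Lambda\Gamma\,e^{\gamma_*(4\Lambda-u)}\max_{[0,T_0]}f^2 .$$
For $u\ge T$ the coefficient is at most $1/4$. Also $T\ge T_0$, because $\Lambda\Gamma\ge1$. ∎

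**Lemma 7.** Assume (H). There are constants $a_0,T_0,C_0$ such that the following hold for $a\ge a_0$.

1. Under (E$_\xi$), $\Delta(a,T)\le Ce^{-(\kappa-2+\xi)a/2}$ for $T\ge T_0$. For $\xi=\infty$ the bound is $0$.
2. Under (1), $\Delta(a,T)\le\varepsilon(a)e^{-(\kappa-2)a/2}$ for $T\ge T_0$, where $\varepsilon(a)\downarrow0$.
3. Under (A), $\Delta(a,T)\le C/n$ for large $n$ and $T\ge C_0\log\log n$.

*Proof.* Integrate the expansion of $S(x)=P(|\epsilon_t|>\sqrt{x/\tau_0})$.

In case 1, $B(u)$ is a fixed finite combination of terms $u^le^{-(\kappa_j/2-1)u}$, plus the stated remainder. In case 2, $B(u)=ce^{-(\kappa/2-1)u}(1+o(1))$. In both cases the main term and all its shifts lie in one fixed space from Lemma 6.

In case 3, for large $u$,
$$B(u)=\sum_{j\le J}\sum_{k\ge0}b_{jk}e^{-\gamma_{jk}u},\qquad\gamma_{jk}=\frac{\kappa_j-2+k\xi_j}{2},\qquad|b_{jk}|\le C^{k+1}.$$
Keep the terms with $k<m=\lceil\log n\rceil$. If $u\ge a_0$ and $a_0$ is large, the omitted terms sum to $O(e^{-m})=O(1/n)$. For the retained exponents, $\Lambda=O(\log m)$, $\Gamma=O(m^2)$ and $\gamma_*$ is fixed. Lemma 6 now applies with $T=O(\log\log n)$. ∎

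## 4. Reduction to independent variables

Put $A_t=|\epsilon_t|/E|\epsilon_t|$, $\psi_t=2(A_t-1)$ and $\varsigma^2=E\psi_t^2\in(0,\infty)$. A bar denotes an average over $1\le t\le n$.

**Lemma 8.**

1. $\hat\phi-\phi_0=\Sigma^{-1}\,\overline{\psi(d-\mu)}+o_P(n^{-1/2})$. In particular, $\hat\phi-\phi_0=O_P(n^{-1/2})$.
2. $\sum_t|\hat X_t-X_t|=O_P(\sqrt n)$ and $\max_t|\hat X_t-X_t|=o_P(\sqrt n)$. Hence $\sum_t(\hat X_t-X_t)^2=o_P(n)$. The same holds for the $\check X_t$.
3. $\overline{\hat X-X}=-\tau_0\mu'(\hat\phi-\phi_0)+o_P(n^{-1/2})$, and $(\hat\mu,\hat\Sigma,\hat\varsigma)\to(\mu,\Sigma,\varsigma)$ in probability.

*Proof. Initial values.* If $W_t\ge0$ is stationary and $E\log^+W_t<\infty$, then $\sum e^{-ct}W_t<\infty$ a.s. By the ergodic theorem, the average inside the logarithm in Step 1 is eventually bounded away from zero, uniformly on $\Phi$. So by (V1), (V3) and (V4), replacing $\tilde v_t$ by $v_t$ changes the criterion on $\Phi$, and its gradient on $\mathcal N$, by $O(1/n)$ uniformly a.s.

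Up to a term not depending on $\phi$, the resulting criterion is
$$L_n(\phi)=\log\overline{Ae^{D(\phi)}}-\overline{D(\phi)},\qquad D_t(\phi)=\tfrac12\{\ell_t(\phi_0)-\ell_t(\phi)\}.$$

*Consistency.* We have $L_n(\phi_0)\to0$. For $\phi\ne\phi_0$, Jensen's inequality and (V2) give $\log Ee^{D_t(\phi)}-ED_t(\phi)\in(0,\infty]$. The variable $A_t$ has mean $1$ and is independent of $D_t$. By the ergodic theorem and monotone convergence, a small enough neighbourhood $U$ of $\phi$ therefore satisfies
$$\liminf_n\inf_UL_n\ge\log E\inf_Ue^{D_t}-E\sup_UD_t>0 .$$
Compactness gives $\hat\phi\to\phi_0$ a.s.

*Expansion.* Direct differentiation gives
$$\nabla L_n(\phi_0)=-\frac{\overline{(A-1)(d-\mu)}-(\bar A-1)(\bar d-\mu)}{2\bar A}=-\tfrac14\overline{\psi(d-\mu)}+o_P(n^{-1/2}).$$
Here the $\psi_t(d_t-\mu)$ are stationary, square-integrable martingale differences, so their average is $O_P(n^{-1/2})$. By (V3) and the uniform ergodic theorem, $\nabla^2L_n$ converges uniformly on $\mathcal N$ to a continuous limit. At $\phi_0$ this limit is $\operatorname{Var}\nabla D_t(\phi_0)=\Sigma/4$. Expanding the first-order condition proves part 1.

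*Residuals.* Let $X_t(\phi)=y_t^2/v_t(\phi)$ and $W_t=\sup_{\mathcal N}|\nabla X_t(\phi)|$. By independence and (V3), $EW_t<\infty$. Hence $\sum_{t\le n}W_t=O_P(n)$ and $\max_{t\le n}W_t=o_P(n)$. When $\hat\phi\in\mathcal N$,
$$|\hat X_t-X_t|\le|\hat\phi-\phi_0|W_t+R_t,$$
where the initial-value errors $R_t$ do not depend on $n$ and are a.s. summable. This proves part 2.

Since $E\nabla X_t(\phi_0)=-\tau_0\mu$, the mean value theorem and the uniform ergodic theorem give the expansion in part 3. The uniform ergodic theorem and (V4) give consistency of $\hat\mu$ and $\hat\Sigma$. Consistency of $\hat\varsigma$ follows from part 2 and $|\sqrt x-\sqrt y|^2\le|x-y|$. ∎

Part 2 has the following consequence, uniformly over all $3$-Lipschitz functions $g$.

**(R)** Replacing $g(X_t)$ by $g(\hat X_t)$, on the whole sample or on its second half, changes the sample mean by $O_P(n^{-1/2})$ and the sample standard deviation by $o_P(1)$.

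For a possibly random function $g$, let $\mathrm m(g)$ and $\operatorname{sd}(g)$ be its mean and standard deviation under the law of $X_1$, with $g$ held fixed.

**Lemma 9.** Let $k=0$ or $k=n_1$, and put $N=n-k$. Let $g_n$ be $\mathcal F_k$-measurable, with $\operatorname{sd}(g_n)>0$ and $\sup|g_n|\le\vartheta_n\sqrt n\operatorname{sd}(g_n)$ for constants $\vartheta_n\to0$. Put $U_t=\{g_n(X_t)-\mathrm m(g_n)\}/\operatorname{sd}(g_n)$. Then
$$\Big(N^{-1/2}\sum_{t>k}U_t,\ \frac{\sqrt n\,\hat\Sigma^{1/2}(\hat\phi-\phi_0)}{\hat\varsigma}\Big)\Rightarrow N(0,I_{p+1}),$$
and the sample variance of $(U_t)_{t>k}$ tends to $1$ in probability.

*Proof.* We use the martingale central limit theorem [7, Corollary 3.1]: a martingale difference array that satisfies Lindeberg's condition, and whose summed conditional covariances converge in probability to a constant matrix, has a centred normal limit with that covariance.

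The vectors $(N^{-1/2}U_t1_{t>k},\,n^{-1/2}\psi_t(d_t-\mu))$ are martingale differences for $(\mathcal F_t)$. The diagonal blocks of their summed conditional covariance converge to $1$ and $\varsigma^2\Sigma$. The off-diagonal block is
$$c_n(nN)^{-1/2}\sum_{t>k}(d_t-\mu),$$
where $c_n=E[U_t\psi_t\mid\mathcal F_k]$ does not depend on $t>k$ and $|c_n|\le\varsigma$. It tends to zero by the ergodic theorem.

Lindeberg's condition holds because the first coordinate is uniformly $O(\vartheta_n)$ and $\psi_t(d_t-\mu)$ is stationary and square integrable. Lemma 8 now gives the joint limit.

Given $\mathcal F_k$, the average $N^{-1}\sum_{t>k}U_t^2$ has mean $1$ and variance at most $4\vartheta_n^2n/N$. Together with $N^{-1}\sum_{t>k}U_t=o_P(1)$, this proves the last assertion. ∎

## 5. Proofs of the upper bounds

### Theorem 1(a)

We first choose constants $x_n$ such that $g_n=\min(\cdot,x_n)$ satisfies
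$$nS(x_n)\to0,\qquad\tau_0-\mathrm m(g_n)=o(n^{-1/2}),\qquad x_n=o(\sqrt n\operatorname{sd}(g_n)).$$

If $EX_1^2<\infty$, take $x_n=\vartheta_n\sqrt n$, where $\vartheta_n\to0$ so slowly that $\vartheta_n^{-2}E[X_1^2;X_1>x_n]\to0$. Markov's inequality gives the first two properties. The third holds because $\operatorname{sd}(g_n)^2\to\operatorname{Var}X_1>0$.

Otherwise $V_n=E[X_1^2;X_1\le\sqrt n]\to\infty$, and we take $x_n=\sqrt n\,V_n^{1/4}$. Since $S(x)\le Cx^{-2}$, the first two properties hold. The third follows from $V_n-\tau_0^2\le\operatorname{sd}(g_n)^2=O(\log n)$.

With probability tending to one, $g_n(X_t)=X_t$ for all $t\le n$. Lemma 8 then gives $n^{-1}\sum\hat X_t^2=O_P(\log n)$, so Step 3 selects the ordinary mean. By Lemma 8(3),
$$\hat\tau-\tau_0+\hat\tau\hat\mu'(\hat\phi-\phi_0)=\overline{g_n(X)}-\mathrm m(g_n)+o_P(n^{-1/2}).$$
Lemma 9 with $k=0$, together with (R) for the identity function, completes the proof. ∎

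### Estimates under (H)

Put $\lambda=1-\kappa/4\in(0,1/2)$. Since $S(x)\asymp x^{-\kappa/2}$, we have $\log\max_{t\le n_1}X_t=(2/\kappa)\log n+O_P(1)$. As $2/\kappa>1/2$, Lemma 8(2) transfers this to both sets of residuals. So Step 3 selects $\hat\tau_a$ with probability tending to one, and
$$\check\kappa-\kappa=O_P(1/\log n). \tag{5}$$

For large $x$,
$$cx^{2\lambda}\le E[X_1^2;X_1\le x]\le E\min(X_1,x)^2\le Cx^{2\lambda}. \tag{6}$$
The upper bound follows by integrating the tail. For the lower bound, use $E[X_1^2;X_1\le x]\ge(bx)^2\{S(bx)-S(x)\}$ with a small fixed $b>0$.

Let $\hat M(u)$ be the second-half average of $\min(\hat X_t,e^u)$, and put
$$\eta(u)=\sup_{r\le u}\{|\check M(r)-M(r)|+|\hat M(r)-M(r)|\}.$$
Let $S_1$ and $S_2$ be the empirical survival functions of the $X_t$ on the two halves. Set $\zeta_n(u)=\sum_{i=1}^2\int_0^{e^u}|S_i-S|$. By Lemma 8(2),
$$\eta(u)\le\zeta_n(u)+O_P(n^{-1/2}),\qquad E\zeta_n(u)\le Cn^{-1/2}\int_0^{e^u}\!\sqrt{S(x)}\,dx\le Cn^{-1/2}e^{\lambda u}, \tag{7}$$
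where the $O_P$ term does not depend on $u$.

### Theorem 1(b)–(e)

In each case there are constants $a_n$ such that
$$P(a_n\le a\le a_n+T/2)\to1,\qquad e^{\kappa a_n/4+5T}=o(\sqrt n),\qquad\Delta(a_n,T)=O(n^{-1/2}e^{\lambda a_n}). \tag{8}$$
This follows from (5) and Lemma 7 with the following choices.

- In (b) and (c), take $a_n=T$.
- In (d), take $a_n=2\log n/(\kappa+2\xi)$. Both $n^{-1/2}e^{\lambda a_n}$ and $e^{-(\kappa-2+\xi)a_n/2}$ equal $n^{-\rho(\xi)}$. The middle condition holds because $\xi>0$ and $T=o(\log n)$.
- In (e), take $a_n=(2/\kappa)\log(n/k_n)$ and $K_n=\min\{\sqrt n,\varepsilon(\kappa^{-1}\log n)^{-2}\}$. Then $e^{\kappa a_n/4}=\sqrt{n/k_n}$ and $n^{-1/2}e^{\lambda a_n}=k_n^{-1/2}e^{-(\kappa-2)a_n/2}$, while $\varepsilon(a_n)\le k_n^{-1/2}$.

Project $a$ onto $[a_n,a_n+T/2]$. This changes the estimator only on an event of vanishing probability. Put $b=a+3T$.

*Variance.* The function $\hat g$ is $\mathcal F_{n_1}$-measurable and $3$-Lipschitz. The constraints in (3) give
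$$\hat g(x)=x\quad(0\le x\le e^b),\qquad|\hat g(x)|\le3\min(x,e^{b+T}).$$
In particular $|\mathrm m(\hat g)|\le3\tau_0$. By (6), for large $n$ and whatever the weights,
$$ce^{\lambda b}\le\operatorname{sd}(\hat g)\le Ce^{\lambda(b+T)}. \tag{9}$$
Therefore
$$\frac{\sup|\hat g|}{\sqrt n\operatorname{sd}(\hat g)}\le Cn^{-1/2}e^{\kappa b/4+T}\le Cn^{-1/2}e^{\kappa a_n/4+5T}\to0,$$
so Lemma 9 applies with $k=n_1$.

*Bias.* We have $\tau_0-\mathrm m(\hat g)=\sum_s\hat w_sB(a+3T+s)$. Lemma 5, (7) and (8) give
$$|\tau_0-\mathrm m(\hat g)|=O_P\big(n^{-1/2}e^{\lambda(a_n+5T/2)}\big).$$
By (9), $\operatorname{sd}(\hat g)\ge ce^{\lambda(a_n+3T)}$. So the ratio of the bias to $n^{-1/2}\operatorname{sd}(\hat g)$ is $O_P(e^{-\lambda T/2})=o_P(1)$.

*Conclusion.* Since $\operatorname{sd}(\hat g)\to\infty$, the errors in (R) are negligible. So is $\hat\tau\hat\mu'(\hat\phi-\phi_0)$, which is $O_P(n^{-1/2})$ because $|\hat g(x)|\le3x$ gives $\hat\tau=O_P(1)$. Lemma 9 yields
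$$Z_n\Rightarrow N(0,I_{p+1}),\qquad\hat s\sqrt{n-n_1}/\operatorname{sd}(\hat g)\to1\text{ in probability}.$$
By (9), $|\hat\tau-\tau_0|+\hat s=O_P(n^{-1/2}e^{\lambda(a_n+5T)})$. Substituting $a_n$ and using $\lambda<1/2$ gives the rates in (b)–(d). In (e) the bound is $n^{-\rho(0)}k_n^{1/2-2/\kappa+o(1)}=o(n^{-\rho(0)})$. ∎

### Theorem 2

Since $\hat\tau_a=\sum_s\hat w_s\hat M(a+3T+s)$, Lemma 5 gives, for every $a$,
$$|\hat\tau_a-\tau_0|\le15\Delta(a,T)+18\eta(a+4T)+15\tau_0n^{-1/2}.$$
Summing the expectation bound in (7) over $a\in\mathcal A$ gives
$$\max_{a\in\mathcal A}e^{-\lambda a}\eta(a+4T)=O_P(n^{-1/2}e^{2T}\log n)=o_P(n^{-1/2}e^{3T}).$$
By (5), the ratio of $\delta_a$ to $n^{-1/2}e^{\lambda a+3T}$ and its reciprocal are $O_P(1)$, uniformly on $\mathcal A$.

Suppose $a^*\in\mathcal A$ is deterministic and $\Delta(a^*,T)=O(n^{-1/2}e^{\lambda a^*})$. Since $\Delta$ is nonincreasing, with probability tending to one
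$$|\hat\tau_a-\tau_0|\le\delta_a\qquad\text{for all }a\in\mathcal A,\ a\ge a^* .$$
On this event $\hat a\le a^*$, because $\delta_a$ increases with $a$. The definition of $\hat a$ then gives
$$|\hat\tau_{\hat a}-\tau_0|\le3\delta_{a^*}=O_P(n^{-1/2}e^{\lambda a^*+3T}).$$
By Lemma 7, we may take $a^*=\lceil2\log n/(\kappa+2\xi)\rceil$ under (E$_\xi$) with $\xi<\infty$. Under (E$_\infty$) or (A), we may take $a^*$ to be a large constant. ∎

### Proposition 3

Sorting is a contraction in $\ell^1$. By Lemma 8(2), replacing $\hat X_t$ by $X_t$ therefore changes $\hat\tau^H$ by $O_P(n^{-1/2})$.

Let $x_1,x_2$ be the trimming quantiles of $X_1$, so that $S(x_1)=1-k_1/n$ and $S(x_2)=k_2/n$. Put $g_n=\min(\cdot,x_2)$ and $s_n=n^{-1/2}\operatorname{sd}(g_n)$. By (6), $s_n\asymp\sqrt{k_2}\,x_2/n$. This has the stated order, and $\sqrt n\,s_n\to\infty$.

Order the sample as $X_{(1)}\ge\dots\ge X_{(n)}$, and let $N_x=\#\{t:X_t>x\}$. The two expressions compared below differ only through the ranks between $k$ and $N_x$, so
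$$\Big|\sum_{i>k}X_{(i)}-\Big\{\sum_t\min(X_t,x)-kx\Big\}\Big|\le|N_x-k|\,|X_{(k)}-x| .$$

For $(k,x)=(k_2,x_2)$, we have $N_x-k=O_P(\sqrt{k_2})$. Also $X_{(k_2)}/x_2\to1$ in probability, by (1) and Chebyshev's inequality for $N_{(1\pm\delta)x_2}$. The right side is therefore $o_P(ns_n)$.

For $(k,x)=(n-k_1,x_1)$, both $x_1$ and $X_{(k)}$ are bounded in probability. Hence $n^{-1}\sum_{i>k}X_{(i)}=E[X_1;X_1\le x_1]+O_P(n^{-1/2})$.

Subtracting the two sums and using $EI_n=1-(k_1+k_2)/n$ gives
$$(\hat\tau^H-\tau_0)EI_n=\overline{g_n(X)}-\mathrm m(g_n)+\tau_0E[(\epsilon_1^2-1)I_n]+o_P(s_n).$$
The expectation on the right is $o(s_n)$ by (2) and (6). Lemma 9 applies with $\vartheta_n\asymp k_2^{-1/2}$ and gives the result. ∎

## 6. Proof of the lower bounds

We combine two-point tail perturbations, in the tradition of Hall and Welsh [8], with a category argument.

**Step 1: perturbations.** We claim that for every $\varepsilon>0$ there are $h_n$ in the space such that, for large $n$,
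$$\|h_n\|\le\varepsilon,\qquad\int h_n^2p_0=O(1/n),\qquad\int z^2h_np_0\ge3r_n. \tag{10}$$

For $\mathcal H_\xi$, choose a continuous $\chi$ supported in $[1/2,1]$ with $|\chi|\le1$ and
$$\int\chi(z)z^{-\kappa-1}dz=0<\int\chi(z)z^{1-\kappa}dz .$$
Put $u=Kn^{1/(\kappa+2\xi)}$ and $h_n(z)=\varepsilon u^{-\xi}\chi(z/u)$. For large $n$ we have $\int h_np_0=0$ and $\|h_n\|\le\varepsilon$. Moreover
$$\int h_n^2p_0\le Cu^{-\kappa-2\xi},\qquad\int z^2h_np_0=c\varepsilon K^{2-\kappa-\xi}r_n .$$
A small fixed $K$ gives (10).

For $\mathcal H_A$, put $m=(\log n)/40$, $u=m^2$ and
$$H(\zeta)=\Big(\frac{\sin(m\sqrt\zeta)}{m\sqrt\zeta}\Big)^{10},\qquad q(z)=H(1/\max(1,z)).$$
The function $H$ is entire, and $|H|\le e^{15m}=n^{3/8}$ on $|\zeta|<2$. Also
$$0\le q(z)\le\min\{1,(\max(1,z)/u)^5\},\qquad q(z)\ge(\sin1)^{10}\quad\text{for }z\ge u .$$
Since $\kappa<5$, it follows that $\int q^2p_0\le\int qp_0\le Cu^{-\kappa}$ and $\int z^2qp_0\ge cu^{2-\kappa}$. Set
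$$h_n=Kn^{-1/2}u^{\kappa/2}\Big(q-\int qp_0\Big).$$
Then $\|h_n\|\to0$ and $\int h_n^2p_0=O(1/n)$. For large $n$, $\int z^2h_np_0\ge cKn^{-1/2}m^{4-\kappa}$. A large fixed $K$ gives (10).

**Step 2: the stationary initial state.** Let $\pi_h$ be the law of $v_0$ under $P_h$. We claim that if $h',h\in\mathcal B$ and $\int|h'-h|p_0\to0$, then $\pi_{h'}\to\pi_h$ in total variation.

In the series
$$v_0=\sum_{k\ge0}\prod_{i=1}^k(\phi_1e_{-i}^2+\phi_2),$$
the $k$th term has mean at most $\bar\rho^{\,k}$, uniformly on $\mathcal B$. The law of each finite partial sum converges. Hence $\pi_{h'}\Rightarrow\pi_h$ weakly.

Now write
$$\log(v_0-1)=\log(\phi_1e_{-1}^2+\phi_2)+\log v_{-1}.$$
The summands are independent. The first has a density that converges in $L^1$, and the second converges weakly. Skorokhod's representation theorem and continuity of translation in $L^1$ show that the density of the sum converges in $L^1$. This proves the claim.

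The data are a function of $(v_0,e_0,\dots,e_n)$, and this function does not depend on $h$. So for each fixed $n$, the law of the data is continuous in $h$ in total variation.

**Step 3: category.** Let $\mathcal G$ be the set in the theorem. For $N\ge1$ define
$$\mathcal U_N=\bigcup_{n\ge N}\big\{h\in\mathcal B:\ P_h(|\hat\omega_n-\tau(h)|>r_n)>1/2\big\}.$$
By Step 2, continuity of $\tau$ and strictness of the inequalities, $\mathcal U_N$ is open.

Fix $h\in\mathcal G$ and $0<\varepsilon<1/2-\|h\|$, and take $h_n$ from (10). The events $E_n=\{|\hat\omega_n-\tau(h)|>r_n\}$ satisfy $P_h(E_n)\to0$.

The likelihood ratio of one innovation under $h+h_n$ against $h$ has second moment
$$1+\int\frac{h_n^2}{1+h}\,p_0\le1+\frac Cn .$$
Cauchy–Schwarz and Step 2 therefore give
$$P_{h+h_n}(E_n)\le\|\pi_{h+h_n}-\pi_h\|_{TV}+(1+C/n)^{(n+1)/2}P_h(E_n)^{1/2}\to0 .$$
Outside $E_n$, (10) gives $|\hat\omega_n-\tau(h+h_n)|\ge2r_n$. So for each $N$, $h+h_n\in\mathcal U_N$ for all large $n$. Since $\varepsilon$ is arbitrary, $h$ lies in the closure of every $\mathcal U_N$.

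On the other hand, $h\notin\mathcal U_N$ for large $N$, because $P_h(E_n)\to0$. Hence $\mathcal G\subset\bigcup_N\partial\mathcal U_N$. The boundary of an open set is nowhere dense, so $\mathcal G$ is meagre. This proves Theorem 4. ∎

## 7. Scope

The results are asymptotic for a fixed error law, and I make no claim about finite-sample performance. For analytic tails, Theorems 1 and 4 bound the optimal loss relative to $\sqrt n$ between two powers of $\log n$, but they do not determine the power. Theorem 2 gives rates only; the normal limit is proved for the tunings in Theorem 1.
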